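\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{ttt}[theo]{}
\newtheorem{nota}[theo]{Notation}
\newtheorem{defi}[theo]{Definition}
\newtheorem{facts}[theo]{Facts}
\newtheorem{remark}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\bP}{\mathbf P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Kb}{{\overline K}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
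\newcommand{\step}[2]{\medskip\noindent{\em #1 step.} #2\smallskip\par\noindent}

\title{On rational points for isogenous cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the existence of a rational point on a smooth cubic surface $F=0$ over a number field depends only on the polarized $3$-adic Galois representation of the cyclic cubic threefold $w^3=F$. When the Galois group of the 27 lines is $W(E_6)$, it is determined by the numbers of solutions of the congruences $F\equiv a \pmod \fp$. Our approach is to detect rational points by torsors under the cubic twists of an abelian variety of dimension five. No unproved hypothesis is used. We also construct pairs of cubic surfaces without rational points that dominate each other but are not birational.
\end{abstract}

\section{Introduction}

\begin{ttt}
A smooth cubic surface over a number field may have points in every completion and still no rational point. This has been known since Swinnerton-Dyer's example~\cite{SD1} of 1962, and Manin~\cite{Ma} traced the phenomenon to the Brauer group. The classes responsible are those of order three. They were made explicit by Colliot-Th\'el\`ene, Kanevsky, and Sansuc~\cite{CKS} for diagonal surfaces and by Elsenhans and Jahnel~\cite{EJ} in general. Colliot-Th\'el\`ene and Sansuc~\cite{CS} conjectured that there is no further obstruction.
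\end{ttt}

\begin{ttt}
Swinnerton-Dyer~\cite{SD2} proved the Hasse principle for many diagonal cubic surfaces, assuming the finiteness of Tate-Shafarevich groups. Colliot-Th\'el\`ene and Skorobogatov~\cite{CSk} discuss how recent work on elliptic curves over~$\Q$ removes this assumption from several applications of his method. Browning and Zanoli~\cite{BZ} show that $99.99\%$ of the cubic surfaces over~$\Q$ have a rational point. Alexeev and Schreieder~\cite{AS}, completing work of Coray and Voisin, show that a point of degree prime to three suffices.

For a given surface with Galois group $W(E_6)$, however, we know of no unconditional result that leads from local information to a rational point. The purpose of this article is to prove one. It compares two surfaces.
\end{ttt}

\begin{nota}
Let $F$ be a cubic form in four variables over a number field~$k$, and let $\fp$ be a prime at which $F$ is integral. For $a$ in the residue field $\F_\fp$, put
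$$N_\fp(F,a):=\#\{x\in\F_\fp^4 \mid F(x)=a\}\,.$$
\end{nota}

\begin{theo}\label{main1}
Let $S\colon F=0$ and $S'\colon F'=0$ be smooth cubic surfaces over a number field~$k$. Suppose that the Galois group operates on the 27 lines of $S$ via $W(E_6)$ or its subgroup of index two. Suppose further that
$$N_\fp(F,a)=N_\fp(F',a)$$
for almost all primes $\fp$ and all $a\in\F_\fp$.

Then $S(k)\neq\emptyset$ if and only if $S'(k)\neq\emptyset$. The same is true over every extension field of~$k$.
\end{theo}

\begin{ttt}
There is a version without any hypothesis on the 27 lines. In particular, it covers the surfaces with a Brauer class of order three. For $F$ defined over a field $K$, let $V$ be the cubic threefold $w^3=F$ and put
$$\HH(F):=H^3_{\text{\'et}}(V_\Kb,\Z_3(2))\,.$$
This is a free $\Z_3$-module of rank ten. It carries operations of $\Gal(\Kb/K)$ and of $\mu_3(\Kb)$, and the cup product pairing.
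\end{ttt}

\begin{theo}\label{main2}
Let $S\colon F=0$ and $S'\colon F'=0$ be smooth cubic surfaces over a field $K$ that is finitely generated over~$\Q$. Suppose that there is an isomorphism $\HH(F)\cong\HH(F')$ that commutes with both operations and preserves the pairing up to a unit.

Then $S$ and $S'$ have points over exactly the same extension fields of~$K$. There are dominant $K$-rational maps $S\dashrightarrow S'$ and $S'\dashrightarrow S$.
\end{theo}

\begin{ttt}
The starting point is a criterion that holds over any field $K$ of characteristic zero. For $t\neq0$, the lines on the threefold $tw^3=F$ form a surface. Its Albanese torsor $P_t$ is a torsor under a cubic twist of a fixed abelian fivefold~$A$. We show in Theorem~\ref{crit} that $S(K)\neq\emptyset$ if and only if, over some extension of degree prime to three, one of the $P_t$ has a point.

The second ingredient is that these torsors can be reconstructed from $A$, through the combinatorics of the 27 lines. Hence the existence of a rational point is invariant under suitable isogenies of degree prime to three (Theorem~\ref{isog}). Faltings' theorem supplies the isogenies.

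In the final section, we show that Theorems~\ref{main1} and~\ref{main2} do apply to pairs of surfaces that are not birational. We also show that certain elliptic curves in $A$ force $S$ to have a rational point.
\end{ttt}

\begin{remark}[Earlier work]
The abelian fivefold of a cubic surface is due to Allcock, Carlson, and Toledo~\cite{ACT}, as is its relation to the $E_6$ lattice modulo three. Its arithmetic moduli were studied in~\cite{Ac,KR}. Cubic twists of elliptic curves are the basis of~\cite{SD2}. For quartic del Pezzo surfaces, quadratic twists of abelian surfaces play a similar role in work of Skorobogatov~\cite{Sk} and of Morgan and Skorobogatov~\cite{MS}. The passage from a vector bundle of rank two to a rational point rests on~\cite{AS}.
\end{remark}

\begin{remark}[What is not proved]
Our results fall short of the conjecture of Colliot-Th\'el\`ene and Sansuc. They transfer a rational point from one surface to another, but they do not produce one from local solubility alone. Pairs of surfaces to which they apply are special. We prove nothing on weak approximation.
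\end{remark}

\section{The cyclic cubic threefold -- Generalities}

\begin{nota}
Throughout, $K$ is a field of characteristic zero and $S\subset\bP^3_K$ is a smooth cubic surface with a fixed equation $F=0$. For $t\in K^*$, let $V_t\subset\bP^4_K$ be the smooth cubic threefold
$$tw^3=F(x_0,x_1,x_2,x_3)\,.$$
The group scheme $\mu_3$ operates on the coordinate~$w$. It fixes the hyperplane section $S=\{w=0\}$ pointwise.

We write $\Phi_t$ for the surface of lines on $V_t$, $A_t$ for its Albanese variety, and $\Phi_t\to P_t$ for the canonical morphism to its Albanese torsor. For $t=1$, we omit the index. The objects attached to a second surface $S'$ carry a prime.

The $V_t$ are precisely the twists of $V$ by the classes in $H^1(K,\mu_3)=K^*/K^{*3}$. By functoriality, $A_t$ and $P_t$ are the corresponding twists of $A$ and~$P$.
\end{nota}

\begin{facts}\label{facts}
We use the following properties of smooth cubic threefolds.

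\noindent
i) $\Phi$ is a smooth, projective, geometrically connected surface and $\dim A=5$. The morphism $\Phi\to P$ is a closed immersion \cite{CG,Be1}.

\noindent
ii) Let $K\subseteq\C$. Then $A_\C$ is the intermediate Jacobian of $V_\C$~\cite{CG}. Sending a point of $\Phi$ to the class of its line identifies $A(\C)$ and $P(\C)$ with the sets of classes of degrees zero and one in $\CH_1(V_\C)$ \cite{CG,BS}. These identifications commute with $\mu_3$ and with $\Aut(\C/K)$.

\noindent
iii) The universal line induces an isomorphism between the Tate module $T_3A$ and $\HH(F)$ that commutes with both operations. Up to sign, the cup product is the Weil pairing of a principal polarization of~$A$ \cite{CG,Ac}.
\end{facts}

\begin{theo}[Markushevich-Tikhomirov, Iliev-Markushevich, Druel]\label{inst}
Let $X$ be a smooth complex cubic threefold. Let $\mathcal M$ be the moduli scheme of stable vector bundles of rank two on $X$ with $c_1=0$ and $c_2$ of degree two.

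Then $c_2$ identifies $\mathcal M$ with a non-empty Zariski open subset of the set of classes of degree two in $\CH_1(X)$, considered as a torsor under the intermediate Jacobian.
\end{theo}

\begin{proof}
See \cite{MT,IM,Dr} or the survey~\cite{Be2}.
\end{proof}

\begin{theo}[Coray, Voisin, Alexeev-Schreieder]\label{csd}
A cubic surface over a field has a rational point as soon as it has a point over a finite extension of degree prime to three.
\end{theo}

\begin{proof}
This is \cite[Theorem~1.2]{AS}.
\end{proof}

\section{The 27 lines and the Albanese torsor}

\paragraph{\em The lattice $E_6$ modulo three.}

\begin{nota}
Let $H\in\Pic(S_\Kb)$ be the hyperplane class and $\Lambda:=H^\perp$. With the form $(x,y):=-x\cdot y$, this is the root lattice $E_6$. It has index three in its dual $\Lambda^*$. Hence,
$$\overline\Lambda:=\Lambda/3\Lambda^*$$
is a five-dimensional $\F_3$-vector space with a non-degenerate symmetric form.

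The isometries of $\Pic(S_\Kb)$ that fix $H$ form the group $W:=W(E_6)$ of order $51\,840$. Its only normal subgroup other than $1$ and $W$ is the simple group $W^+$ of index two.
\end{nota}

\begin{lem}\label{lattice}
{\rm a)} The only proper non-zero $W$-submodule of $\Lambda/3\Lambda$ is $3\Lambda^*/3\Lambda$.

\noindent
{\rm b)} $\overline\Lambda$ is absolutely irreducible under $W^+$.

\noindent
{\rm c)} $W$ operates faithfully on $\overline\Lambda$, and the orthogonal group of $\overline\Lambda$ is $W\times\{\pm1\}$.
\end{lem}

\begin{proof}
a) The line $3\Lambda^*/3\Lambda$ is the radical of the form. A submodule not contained in it has an element $x$ such that $(x,\alpha)\neq0$ for some root~$\alpha$. Reflecting $x$ in $\alpha$, we see that it contains~$\alpha$. As $W$ is transitive on the roots, it is the whole module.

b) The same argument works after extending scalars. Thus, $\overline\Lambda$ is absolutely irreducible under~$W$. Were it reducible under $W^+$ then, by Clifford's theorem, it would split into two summands of equal dimension. But its dimension is odd.

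c) By b), $W^+$ operates non-trivially, so the operation of $W$ is faithful. As the centre of $W$ is trivial, $-1\notin W$. Finally, $\#\mathrm O_5(\F_3)=103\,680$.
\end{proof}

\paragraph{\em The fixed points of $\mu_3$.}

\begin{defi}
We put $M:=A^{\mu_3}$ and $T:=P^{\mu_3}$, and identify these schemes with the Galois sets of their $\Kb$-points.
\end{defi}

\begin{ttt}
Let $\omega$ be a primitive third root of unity. Since $V/\mu_3=\bP^3$, there are no invariants in $\HH(F)$. Hence, $1+\omega+\omega^2=0$ on~$A_\Kb$, and $T_3A$ is free of rank five over $\Z_3[\omega]$.

Put $\theta:=\omega-\omega^{-1}$, so that $\theta^2=-3$. Then
$$M=\ker\theta=\theta A[3]$$
is a five-dimensional $\F_3$-vector space. The 27 lines of $S$ are lines on $V$ that are fixed by~$\mu_3$. Thus, $T$ is non-empty and therefore a torsor under~$M$. The operation of $A$ on $P$ yields a $\mu_3$-equivariant $K$-isomorphism
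\begin{equation}\label{contr}
(T\times A)/M\ \cong\ P\,.
\end{equation}
\end{ttt}

\begin{prop}\label{push}
Push-forward of cycles from $S$ to $V$ induces Galois equivariant bijections
$$\overline\Lambda\longrightarrow M\qquad\text{and}\qquad \{D\in\Pic(S_\Kb)\mid D\cdot H=1\}/3\Lambda^*\longrightarrow T\,.$$
\end{prop}

\begin{proof}
We may suppose that $K$ is finitely generated and contained in~$\C$. By Fact~\ref{facts}.ii), and since $\mu_3$ fixes $S$ pointwise, push-forward defines a Galois equivariant homomorphism $i\colon\Lambda\to M$.

Let $F$ vary over all non-singular complex cubic forms. Then $\Lambda$ and $M$ form local systems and $i$ is a morphism between them. The monodromy group on $\Lambda$ is~$W$~\cite{Ha}. Hence, $\ker i$ is stable under~$W$, and it contains $3\Lambda$.

Distinct lines have distinct images in $P$, so $\ker i\neq\Lambda$. As $\#M=3^5$, we have $\ker i\neq3\Lambda$, too. Lemma~\ref{lattice}.a) shows $\ker i=3\Lambda^*$, and $i$ is surjective by counting. The second map is a morphism of torsors that is compatible with the first.
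\end{proof}

From now on, $M$ carries the symmetric form that comes from $\overline\Lambda$.

\begin{lem}\label{weil}
{\rm a)} An isomorphism $M\to M'$ that preserves the forms up to a scalar is an isometry.

\noindent
{\rm b)} A $\mu_3$-equivariant isomorphism $A[3](\Kb)\to A'[3](\Kb)$ that preserves the Weil pairings up to sign restricts to an isometry $M\to M'$.
\end{lem}

\begin{proof}
a) The two spaces are isometric and of odd dimension. Multiplying the form by $-1$ would change its discriminant by a non-square.

b) Again, suppose $K\subseteq\C$. The Weil pairing $e$ is $\mu_3$-invariant, so the adjoint of $\theta$ is~$-\theta$. Consequently, $M=\theta A[3]$ is its own orthogonal complement in $A[3]$, and
$$b(x,\theta y):=e(x,y)\qquad(x\in M,\ y\in A[3])$$
is a well-defined non-degenerate bilinear form on~$M$. It is invariant under monodromy. By Lemma~\ref{lattice}.b) and Schur's lemma, it is a non-zero multiple of the form on~$M$. The given isomorphism preserves $b$ up to sign. Now apply~a).
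\end{proof}

\begin{prop}\label{torsor}
Let $\varphi\colon M\to M'$ be a Galois equivariant isometry. Then there are a sign $\varepsilon$ and a Galois equivariant bijection $\psi\colon T\to T'$ such that
$$\psi(z+m)=\psi(z)+\varepsilon\varphi(m)\qquad(z\in T,\ m\in M)\,.$$
Moreover, the Galois modules $\Pic(S_\Kb)$ and $\Pic(S'_\Kb)$ are isomorphic.
\end{prop}

\begin{proof}
Choose an isometry $g\colon\Pic(S_\Kb)\to\Pic(S'_\Kb)$ with $g(H)=H'$. By Lemma~\ref{lattice}.c), we may alter $g$ by an element of $W$ so that it induces $\varepsilon\varphi$ on $M$, for some sign~$\varepsilon$.

For $\sigma\in\Gal(\Kb/K)$, the element $g^{-1}\sigma^{-1}g\sigma\in W$ then operates trivially on~$\overline\Lambda$. Hence, it is the identity. This means that $g$ is Galois equivariant. According to Proposition~\ref{push}, it induces the bijection~$\psi$.
\end{proof}

\section{A criterion for rational points}

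\begin{prop}\label{ratmap}
For every $t\in K^*$, there is a $K$-rational map $P_t\dashrightarrow S$.
\end{prop}

\begin{proof}
Replacing $F$ by $F/t$, we may suppose $t=1$. We may further suppose that $K$ is finitely generated. Put $L:=K(P)$. We have to show that $S(L)\neq\emptyset$.

\step{First}{A point on the moduli scheme.}
Embed $L$ into~$\C$. This yields a point $\xi\in P(\C)$ that lies over the generic point of $P$ and is fixed by $\Aut(\C/L)$.

Let $\mathcal M$ be the moduli scheme of Theorem~\ref{inst} for the threefold~$V$. It is defined over~$K$. The injection $c_2\colon\mathcal M(\C)\to\CH_1(V_\C)$ commutes with $\Aut(\C/K)$. Therefore,
$$\{z\in P(\C)\mid 2z\in c_2(\mathcal M(\C))\}$$
is a non-empty Zariski open set that is stable under $\Aut(\C/K)$. It is thus defined over $K$ and contains~$\xi$.

The unique point of $\mathcal M(\C)$ with $c_2=2\xi$ is fixed by $\Aut(\C/L)$, so it belongs to $\mathcal M(L)$. It corresponds to a stable bundle $\mathcal E$ on $V_{\overline L}$ that is isomorphic to all its Galois conjugates.

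\step{Second}{Descent of the bundle.}
A stable bundle has only scalar automorphisms. The obstruction to descending $\mathcal E$ to $V_L$ is therefore a class $\beta\in\Br(L)$. It is represented by the $2$-cocycle attached to any continuous choice of isomorphisms $\sigma^*\mathcal E\to\mathcal E$.

Fix a trivialization of $\det\mathcal E$. After scaling, all these isomorphisms have determinant one. As the rank is two, the cocycle then takes values in $\{\pm1\}$. Hence, $2\beta=0$. Period and index have the same prime divisors, so $\beta$ is split by an extension $L'/L$ whose degree is a power of two. Over $L'$, the bundle descends.

\step{Third}{Conclusion.}
The class $c_2(\mathcal E|_S)$ is that of a zero-cycle of degree two on $S_{L'}$. Its push-forward to $S_L$ has degree a power of two. Thus, $S_L$ has a closed point of degree prime to three. Theorem~\ref{csd} shows $S(L)\neq\emptyset$.
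\end{proof}

\begin{theo}\label{crit}
For a smooth cubic surface $S$ over a field $K$ of characteristic zero, the following are equivalent.

\noindent
{\rm i)} $S(K)\neq\emptyset$.

\noindent
{\rm ii)} There are a finite extension $K'/K$ of degree prime to three and some $t\in K'^*$ such that $P_t(K')\neq\emptyset$.

In this case, $K'$ may be chosen of degree at most two.
\end{theo}

\begin{proof}
i) $\Rightarrow$ ii) Let $p\in S(K)$. The tangent plane at $p$ cuts out a cubic curve that is singular at~$p$. The quadratic part of its equation at $p$ is a binary form. It has a non-trivial zero over an extension $K'$ of degree at most two. This gives a line $l\subset\bP^3_{K'}$ through $p$ such that $F|_l=t\,m^3$, for some $t\in K'$ and a non-zero linear form $m$ on~$l$.

If $t=0$ then $l\subset S\subset V_1$. Otherwise, the graph $w=m$ over $l$ is a line on~$V_t$. In either case, one of the surfaces of lines has a $K'$-point, and so does its Albanese torsor.

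ii) $\Rightarrow$ i) Proposition~\ref{ratmap} gives a rational map from the smooth variety $P_t$ to the proper variety $S_{K'}$. By the lemma of Lang and Nishimura, $S(K')\neq\emptyset$. Theorem~\ref{csd} completes the proof.
\end{proof}

\section{Isogenies and Galois representations}

\paragraph{\em Invariance under isogeny.}

\begin{defi}
A homomorphism $f\colon A\to A'$ is {\em admissible} if it is $\mu_3$-equivariant and restricts to an isometry $M\to M'$.
\end{defi}

\begin{remark}\label{symm}
A non-zero $\mu_3$-stable subgroup of $A[3]$ has a non-zero fixed point. Hence, the kernel of an admissible $f$ has no point of order three, and $f$ is an isogeny of degree $n$ prime to three. The isogeny $nf^{-1}\colon A'\to A$ is admissible, too.

Conversely, Lemma~\ref{weil}.b) shows that an equivariant isogeny is admissible if it multiplies the polarization by an integer prime to three.
\end{remark}

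\begin{theo}\label{isog}
Let $S$ and $S'$ be smooth cubic surfaces over a field $K$ of characteristic zero. Suppose that there is an admissible isogeny $A\to A'$ over an extension $K_1/K$ of degree prime to three.

\noindent
{\rm a)} For every field $L\supseteq K$, one has $S(L)\neq\emptyset$ if and only if $S'(L)\neq\emptyset$.

\noindent
{\rm b)} There are dominant $K$-rational maps $S\dashrightarrow S'$ and $S'\dashrightarrow S$.
\end{theo}

\begin{proof}
By Remark~\ref{symm}, the hypothesis is symmetric in $S$ and~$S'$.

a) Let $f$ be the isogeny. Apply Proposition~\ref{torsor} over $K_1$ to $\varphi=f|_M$. In view of~(\ref{contr}), the pair $(\psi,\varepsilon f)$ defines a $\mu_3$-equivariant $K_1$-morphism $P\to P'$. Twisting it, we obtain a morphism
$$P_t\longrightarrow P'_t$$
over every field that contains $K_1$ and~$t$.

Suppose $S(L)\neq\emptyset$. The algebra $L\otimes_KK_1$ has a factor $L_1$ of degree prime to three over~$L$. By Theorem~\ref{crit}, there are an extension $L_2/L_1$ of degree at most two and $t\in L_2^*$ with $P_t(L_2)\neq\emptyset$. Then $P'_t(L_2)\neq\emptyset$. As $[L_2:L]$ is prime to three, the same theorem shows $S'(L)\neq\emptyset$.

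b) If $S'(K)\neq\emptyset$ then $S'$ is $K$-unirational~\cite{Ko}. As $S$ dominates $\bP^2$, it dominates~$S'$.

Now suppose $S'(K)=\emptyset$. Part a), for $L=K(S)$, yields a rational map $S\dashrightarrow S'$. Its image is geometrically irreducible, so it is not a point. If it were a curve then its normalization would have genus zero and, hence, a point of degree at most two. This is excluded by Theorem~\ref{csd}. Thus, the map is dominant.
\end{proof}

\paragraph{\em Proofs of the main results.}

\begin{ttt}\label{falt}
We recall Faltings' theorem \cite[Chapter~VI]{FW}. Let $B$ and $B'$ be abelian varieties over a field $K$ that is finitely generated over~$\Q$. Then the Galois representation $T_3B\otimes\Q_3$ is semisimple and
$$\Hom_K(B,B')\otimes\Z_3\cong\Hom_{\Gal(\Kb/K)}(T_3B,T_3B')\,.$$
Suppose that $\omega\in K$ and that $\mu_3$ operates on both varieties. As $\Z_3$ is flat over $\Z$, the same isomorphism then holds for $\mu_3$-equivariant homomorphisms.
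\end{ttt}

\begin{proof}[Proof of Theorem~\ref{main2}]
We work over $K_1:=K(\omega)$. By~\ref{falt} and Fact~\ref{facts}.iii), the given isomorphism is congruent modulo three to one induced by a $\mu_3$-equivariant homomorphism $f\colon A\to A'$. On the $3$-torsion points, $f$ is an isomorphism that preserves the Weil pairings up to sign. By Lemma~\ref{weil}.b), it is admissible. Theorem~\ref{isog} gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Put $k_1:=k(\omega)$ and $G:=\Gal(\overline k/k_1)$. As $W^+$ has no subgroup of index two, the image of $G$ on the lines of $S$ still contains~$W^+$. By Lemma~\ref{lattice}.b), $M$ is an absolutely irreducible $G$-module.

\step{First}{Traces.}
Consider a prime of $k_1$ that is of degree one over a prime $\fp$ of~$k$. Such primes have density one. We discard finitely many, so that both threefolds have good reduction and the hypothesis applies. Put $q:=\#\F_\fp$. For $t\in\F_\fp^*$, counting the points with $w=0$ and with $w\neq0$ gives
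\begin{equation}\label{count}
\#V_t(\F_\fp)=\frac{N_\fp(F,0)-1}{q-1}+N_\fp(F,t)\,.
\end{equation}
Hence, $\#V_t(\F_\fp)=\#V'_t(\F_\fp)$.

On the other hand, $V_t$ is a twist of the reduction of~$V$. By the Lefschetz trace formula,
$$\#V_t(\F_\fp)=1+q+q^2+q^3-\tr\big(\zeta_t\,\mathrm{Frob}\mid H^3_{\text{\'et}}(V_{\overline k},\Q_3)\big)\,.$$
Here, $\zeta_t\in\mu_3$ depends only on $t$ and takes all three values as $t$ varies. By Chebotarev's theorem, the representations $T_3A\otimes\Q_3$ and $T_3A'\otimes\Q_3$ of $G\times\mu_3$ have the same character. They are semisimple by~\ref{falt}, and therefore isomorphic.

\step{Second}{An admissible isogeny.}
By~\ref{falt}, the $\mu_3$-equivariant $k_1$-homomorphisms $A\to A'$ form a non-zero $\Z[\omega]$-module. It is finitely generated and torsion-free. Choose an element $f$ that is not divisible by~$\theta$. Then $f$ does not vanish on $M=\ker\theta$. As $M$ is irreducible and $\dim M'=5$, the restriction $M\to M'$ is an isomorphism.

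The pull-back of the form on $M'$ is a $G$-invariant bilinear form on~$M$. By absolute irreducibility, it is a multiple of the given one. Lemma~\ref{weil}.a) shows that $f$ is admissible, and Theorem~\ref{isog} applies.
\end{proof}

\section{Examples}

\paragraph{\em Isogenous surfaces that are not birational.}

\begin{ttt}\label{ball}
We recall the main result of~\cite{ACT}, in the form given in~\cite{KR}. Let $\mathcal L$ be the unimodular Hermitian $\Z[\omega]$-lattice of signature $(4,1)$, let $\Gamma$ be its unitary group, and let $\mathcal B$ be the associated complex four-ball. The quotient $\Gamma\backslash\mathcal B$ classifies the principally polarized complex abelian fivefolds with a compatible $\Z[\omega]$-operation of that signature. The automorphism group of such an object is the stabilizer of the corresponding point.

The assignment $S\mapsto A$ identifies the moduli orbifold of smooth complex cubic surfaces with $(\Gamma/\mu_6)\backslash(\mathcal B\setminus\mathcal H)$. Here, $\mathcal H$ is a locally finite union of hyperplanes. The monodromy group of the family of all non-singular cubic forms maps onto $\Gamma/\mu_6$.
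\end{ttt}

\begin{ttt}
Write $7=\pi\overline\pi$ in $\Z[\omega]$. The groups $A[\pi]$ and $A[\overline\pi]$ are isotropic for the Weil pairing and dual to each other. For a line $D\subset A[\pi]\cong\F_7^5$, let $D^\perp\subset A[\overline\pi]$ be its annihilator. Then $D\oplus D^\perp$ is maximal isotropic in $A[7]$. Hence,
$$A_D:=A/(D\oplus D^\perp)$$
is again principally polarized, with a $\Z[\omega]$-operation of the same signature. The quotient map multiplies the polarization by seven. The number of lines $D$ is $(7^5-1)/6=2801$, a prime.
\end{ttt}

\begin{lem}\label{generic}
There is an open dense subset of the complex moduli space, for the classical topology, on which the following holds. For every $D$, the variety $A_D$ belongs to a smooth cubic surface that is not isomorphic to $S$ and has no non-trivial automorphism.
\end{lem}

\begin{proof}
On $\mathcal B$, the passage from $A$ to $A_D$ is induced by a similitude $\gamma$ that maps an overlattice $\mathcal L_D\supset\mathcal L$ onto~$\mathcal L$. The $\pi$-part of $\mathcal L_D/\mathcal L$ is cyclic of order seven, so $\mathcal L_D$ is not a scalar multiple of~$\mathcal L$. Thus, $\gamma$ does not operate on $\mathcal B$ like an element of~$\Gamma$.

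As $\Gamma$ operates properly discontinuously, each of the conditions $\gamma x\notin\mathcal H$, $\gamma x\notin\Gamma x$, and $\Gamma_{\gamma x}=\mu_6$ defines an open dense subset of~$\mathcal B$. There are only finitely many~$D$.
\end{proof}

\begin{ex}
We construct a number field $k$ and two surfaces satisfying the hypotheses of Theorem~\ref{main1} that have no $k$-rational point and are not birational.

By strong approximation, the operation of $\Gamma$ on $\mathcal L/\pi\mathcal L$ contains $\mathrm{SL}_5(\F_7)$. Hence, the monodromy permutes the $2801$ lines transitively. Hilbert's irreducibility theorem, combined with weak approximation~\cite{Ek}, therefore yields a form $F$ over $k_0:=\Q(\omega)\subset\C$ with the following properties.

\noindent
i) The Galois group is $W(E_6)$ on the 27 lines and transitive on the lines~$D$.

\noindent
ii) $S_\C$ lies in the open set of Lemma~\ref{generic}.

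\noindent
iii) At the prime $\pi$, the form $F$ is so close to $x_0^3+2x_1^3+7x_2^3+49x_3^3$ that $S$ has no point over the completion~$\Q_7$.

Let $k_1$ be the field of definition of one line~$D$. It is of degree $2801$ over $k_0$ and, thus, linearly disjoint from the field of the 27 lines. Let $S'$ be the complex cubic surface that belongs to~$A_D$. By~\ref{ball}, it is isomorphic to its conjugates under $\Aut(\C/k_1)$. Having no automorphisms, it descends to a surface $F'=0$ over~$k_1$.

The fivefold $A'$ is a twist of $A_D$ by a class in $H^1(k_1,\mu_6)=H^1(k_1,\mu_2)\times H^1(k_1,\mu_3)$. We remove the second component by scaling~$F'$, and the first by passing to an extension $k/k_1$ of degree at most two. Over $k$, we then have an admissible isogeny $A\to A'$, and the Galois group of the 27 lines contains~$W^+$.

The isogeny shows that $V_t$ and $V'_t$ have equally many points modulo almost all primes. By Proposition~\ref{torsor}, the same holds for $S$ and~$S'$. Formula~(\ref{count}) gives $N_\fp(F,a)=N_\fp(F',a)$ for almost all $\fp$ and all~$a$.

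As $[k:k_0]$ is prime to three, iii) and Theorem~\ref{csd} show $S(k)=\emptyset$. By Theorem~\ref{isog}, $S'(k)=\emptyset$, and each of the two surfaces dominates the other. Both have Picard rank one and they are not isomorphic. By the theorem of Segre and Manin \cite[Chapter~V]{Ma}, they are not birational over~$k$.
\end{ex}

\paragraph{\em Elliptic curves that force a rational point.}

\begin{ttt}
A Galois invariant tritangent plane does not suffice for the existence of a rational point. Indeed, the surface in~\cite{SD1} has such planes. It does suffice when the plane comes from an elliptic curve in~$A$.
\end{ttt}

\begin{prop}\label{heeg}
Let $E\subset A$ be a $\mu_3$-stable elliptic curve that is defined over~$K$. Write $E\cap M=\{0,\pm a\}$ and suppose $(a,a)=1$. Then $S(K)\neq\emptyset$.
\end{prop}

\begin{proof}
By Witt's theorem and Lemma~\ref{lattice}.c), the vectors of norm two in $M$ are the images of the 72 roots. A non-degenerate form on $\F_3^5$ takes one non-zero value $72$ times and the other $90$ times. Hence, there are 45 pairs $\pm a$ of norm one, and $W$ permutes them transitively.

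Let $l_1,l_2,l_3$ be the lines in a tritangent plane. Then $l_1-l_2\in\Lambda$ has norm four and
$$(l_1-l_2)-(l_2-l_3)=H-3l_2\in3\Lambda^*\,.$$
Thus, the three lines form a coset in $T$ of a subgroup generated by a vector of norm one. This defines a $W$-equivariant map from the 45 tritangent planes to the 45 pairs. It is surjective and, hence, bijective.

As the given pair $\pm a$ is Galois invariant, so is the corresponding plane. Therefore, the curve $C:=l_1+E\subset P_\Kb$ is defined over~$K$. It is stable under $\mu_3$, and $C/\mu_3$ has genus zero.

Over an extension $K'$ of degree at most two, choose a rational point of $C/\mu_3$ that is not a branch point. Its fibre is a $\mu_3$-torsor. The twist of $C$ by this torsor has a $K'$-point and is contained in some~$P_t$. Theorem~\ref{crit} gives the assertion.
\end{proof}

\begin{remark}
Let $v\in\mathcal L$ be a vector whose orthogonal hyperplane meets~$\mathcal B$. Along this hyperplane, $v$ spans a $\mu_3$-stable elliptic curve in~$A$. For $v\notin\theta\mathcal L$, the norm condition of Proposition~\ref{heeg} depends only on $v$ modulo~$\theta$. Every residue class is dense in the projective space of $\mathcal L\otimes_{\Z[\omega]}\C$. Hence, such elliptic curves occur along a countable union of divisors that is dense in the complex moduli space.
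\end{remark}

\end{document}
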